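# Counting Approximate Ham-Sandwich Cuts, and Finding One in Singly Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximate ham-sandwich cuts when the dimension is part of the input. Given $d$ point sets in $\mathbb R^d$, an $\varepsilon$-cut is a hyperplane that leaves at most a $(1+\varepsilon)/2$ fraction of every set on each open side. The standard algorithm subsamples the sets and solves the exact problem, which takes about $(d/\varepsilon^2)^d$ steps, or $2^{\Theta(d\log d)}$ for constant $\varepsilon$.

We prove a sharp counting version of the ham-sandwich theorem. For sets of sizes $n_1,\dots,n_d$ in general position and integers $0\le \ell_i<n_i/2$, at least $\prod_i(n_i-2\ell_i)$ hyperplanes contain one point of each set and leave at least $\ell_i$ points of the $i$th set on each side. So the hyperplane through one random point of each set is an $\varepsilon$-cut with probability at least $\varepsilon^d$. This gives a Las Vegas algorithm with expected running time $\varepsilon^{-d}$ times a polynomial in the input size. We also give a deterministic algorithm with exponential factor $(\log N/\varepsilon)^{O(d)}$ for $N$ input points, and a sharp analogue of the counting theorem for consensus halving.

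## 1 Introduction

The ham-sandwich theorem [ST42] says that any $d$ finite sets in $\mathbb R^d$ can be bisected by one hyperplane. It underlies polynomial partitioning and many divide-and-conquer constructions in geometry. Its proof uses the Borsuk–Ulam theorem and does not yield an efficient algorithm.

With $n$ points per set, one can try all $n^d$ hyperplanes through one point of each set. The algorithm of Lo, Matoušek and Steiger [LMS94] lowers the exponent by a little more than one. When $d$ is part of the input, the problem is PPA-complete [FG19], and it remains so when a small constant relative error is allowed [DFHM22]. For high-dimensional instances, the issue is therefore the rate of exponential growth.

The standard way to exploit an error $\varepsilon$ is to replace each set by a sample of size $O(d/\varepsilon^2)$ [LLS01] and bisect the samples exactly. This takes $O(d/\varepsilon^2)^d$ steps, and we know of no algorithm that removes the factor $d^{\Theta(d)}$. Smaller samples do not help directly, because approximating all halfspaces requires $\Omega(d)$ points per set in the worst case.

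**Question 1.1.** *Can an approximate ham-sandwich cut of constant error be found in time $2^{O(d)}$ times a polynomial in the input size?*

Agarwal, Matoušek and Sharir [AMS13] met this obstacle when constructing partitioning polynomials. They take the hyperplane through one random point of each set. They show that any given set is split no worse than $7:1$ with probability at least $3/4$. Hence half of the sets are split this well with constant probability, which suffices for their application. Their argument does not control the event that all $d$ sets are split well. The $d$ events are dependent, since changing one sampled point can change how every set is split.

**Question 1.2.** *How likely is the hyperplane through one random point of each set to nearly bisect all the sets at once?*

**This Work.** We determine the worst-case probability in Question 1.2 and use it to answer Question 1.1 affirmatively. Our contributions are as follows.

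- **A Counting Ham-Sandwich Theorem (Theorem 1.3).** We find the exact minimum number of nearly bisecting hyperplanes through one point of each set, for all dimensions, set sizes and tolerances.
- **A Singly Exponential Algorithm (Theorem 1.4).** An expected $\varepsilon^{-d}$ trials of the sampling step of [AMS13] find an $\varepsilon$-cut. This removes the factor $d^d$ and halves the exponent of $1/\varepsilon$.
- **A Deterministic Algorithm (Theorem 1.5).** For constant $\varepsilon$ and polynomially many points, we obtain time $2^{O(d\log\log d)}$ in place of $2^{O(d\log d)}$.
- **Measures and Consensus Halving (Corollary 1.6).** The same sharp probability bound holds for continuous measures.

### 1.1 Main Results

Let $P_1,\dots,P_d$ be nonempty finite multisets in $\mathbb R^d$. Write $n_i=|P_i|$ and $N=\sum_i n_i$, and let $0<\varepsilon<1$.

A hyperplane is an *$\varepsilon$-cut* if each of its open sides contains at most $(1+\varepsilon)n_i/2$ points of $P_i$, for every $i$. It is *rainbow* if it contains a point of every $P_i$. For an integer vector $\ell$ with $0\le\ell_i<n_i/2$, it is *$\ell$-deep* if each open side contains at least $\ell_i$ points of $P_i$, for every $i$. The input is in *general position* if any $d+1$ or fewer of its points are affinely independent.

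**Theorem 1.3 (Counting; see Theorem 2.2 and Proposition 5.1).** *In general position, the number of $\ell$-deep rainbow hyperplanes is at least*
$$\prod_{i=1}^d (n_i-2\ell_i).$$
*For every choice of $d$, $(n_i)$ and $(\ell_i)$, some input attains equality.*

When every $n_i$ is odd and $\ell_i=(n_i-1)/2$, the product is $1$ and we recover the ham-sandwich theorem.

For the algorithms, the coordinates and $\varepsilon$ are rational, $L$ is the bit length of the input, and no general position is assumed. In running times, $\log N$ means $\max\{2,\log_2N\}$.

**Theorem 1.4 (Randomized algorithm).** *There is a Las Vegas algorithm that finds an $\varepsilon$-cut in expected time $\varepsilon^{-d}\,\mathrm{poly}(L)$ and space $\mathrm{poly}(L)$.*

**Theorem 1.5 (Deterministic algorithm).** *There is a deterministic algorithm that finds an $\varepsilon$-cut in time $(\log N/\varepsilon)^{O(d)}\,\mathrm{poly}(L)$.*

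For comparison, deterministic subsampling [CM96] gives the factor $(d/\varepsilon)^{O(d)}$. Theorem 1.5 improves its dependence on $d$ whenever $\log N=d^{o(1)}$. It is not singly exponential, and we leave a deterministic $2^{O(d)}$ bound open.

**Corollary 1.6 (Measures and consensus halving).** *Let $\varepsilon_1,\dots,\varepsilon_d\in(0,1)$.*

1. *Let $\mu_1,\dots,\mu_d$ be Borel probability measures on $\mathbb R^d$ that vanish on hyperplanes. Draw $p_i\sim\mu_i$ independently, and let $H^+,H^-$ be the open sides of the hyperplane through these points. Then*
$$\Pr\bigl[\,|\mu_i(H^+)-\mu_i(H^-)|\le\varepsilon_i\text{ for all }i\,\bigr]\ \ge\ \prod_i\varepsilon_i .$$
2. *Let $\mu_1,\dots,\mu_d$ be non-atomic probability measures on $[0,1]$. Cut the interval at independent points $c_i\sim\mu_i$, and assign the pieces alternately to $H^+$ and $H^-$. Then the same inequality holds.*

*Both bounds are sharp.*

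### 1.2 Proof Overview for Theorems 1.3 and 1.4

Represent an oriented hyperplane by a vector $x\in S^d$, so that a point $p$ defines the odd function $f_p(x)=\langle x,(1,p)\rangle$. One proof of the ham-sandwich theorem applies Borsuk–Ulam to the $d$ median functions $x\mapsto\operatorname{median}_{p\in P_i}f_p(x)$.

We replace each median by a random continuous odd function $g_i$. At every fixed $x$, the value $g_i(x)$ will be uniformly distributed over the $n_i-2\ell_i$ middle values of $(f_p(x))_{p\in P_i}$. Every outcome of $(g_1,\dots,g_d)$ has a zero, and each zero is a deep rainbow hyperplane. Any fixed hyperplane is a zero with probability at most $\prod_i(n_i-2\ell_i)^{-1}$. So there must be many deep rainbow hyperplanes.

**Constructing the random function.** An order statistic of random rank has the right distribution but is not odd. The function $f_p$ of a random point is odd, but its rank ranges over all of $[n_i]$. We clamp $f_p$ between the $J$th smallest and the $J$th largest value, which preserves oddness. A suitable distribution of $J$ makes the resulting rank exactly uniform on the middle window.

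### 1.3 Proof Overview for Theorem 1.5

We compute subsamples $Q_i\subseteq P_i$ of size $\mathrm{poly}(\log N/\varepsilon)$. They may be far too small to approximate the individual sets. However, every hyperplane sees a large error on at most about $d/\log N$ of them.

We clamp the median of $Q_i$ to the middle window of $P_i$ and apply Borsuk–Ulam again. The resulting cut passes through a point of $Q_i$ whenever $Q_i$ is accurate for that cut. The points of the few remaining sets can be guessed in $2^{O(d)}$ ways.

### 1.4 Further Related Work

The closest earlier result is the sampling lemma of [AMS13, Section 3]. The sampling step in Algorithm 1 is theirs, and our contribution is the bound on its joint success probability. Knauer, Tiwary and Werner [KTW11] proved W[1]-hardness, parameterized by $d$, for a decision version of the exact problem. Brandenburg, De Loera and Meroni [BDM26] give polynomial-time algorithms for polytopal measures in fixed dimension.

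For well-separated sets, every prescribed vector of splits is realized by a unique suitably oriented hyperplane [BHJ08, SZ10]. This fails for general sets. Theorem 1.3 shows that the total count over a symmetric window survives. Related counting results include the balanced-lines theorem of Pach and Pinchasi [PP01] and Wagner's bound on shallow vertices of uncolored arrangements [Wag06]. Applying a topological theorem to many auxiliary maps and then double counting is a known strategy, used for Tverberg partitions by Vućić and Živaljević [VZ93].

For consensus halving with $d$ agents and $d$ cuts, Alon and Graur [AG20] guarantee each side a $1/(2d)$ share of every measure in polynomial time. In that special case, a bound $O(1/\varepsilon)^d$ also follows by rounding the cuts to a grid with the Beck–Fiala theorem. The content of Corollary 1.6(2) is therefore its sharp probability.

Our subsamples use the merge-and-reduce method [Mat95, CM96], applied to all the sets jointly. The perturbation in Section 3.1 is a standard device [EM90, EC95].

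**Organization.** Section 2 proves the counting theorem. Section 3 gives the randomized algorithm and the version for measures. Section 4 gives the deterministic algorithm, and Section 5 proves sharpness.

## 2 Counting Deep Rainbow Hyperplanes

In this section we prove the lower bound in Theorem 1.3, for arbitrary continuous odd functions. We use the Borsuk–Ulam theorem in the following form [Mat03, Theorem 2.1.1]: *every continuous map $G:S^d\to\mathbb R^d$ with $G(-x)=-G(x)$ has a zero.*

### 2.1 Notation

Let $\mathcal F$ be an indexed family of $n$ continuous odd functions $S^d\to\mathbb R$. Write
$$f_{(1)}(x)\le\dots\le f_{(n)}(x)$$
for its values at $x$ in sorted order. Each $f_{(j)}$ is continuous, and $f_{(j)}(-x)=-f_{(n+1-j)}(x)$.

For $1\le j\le\lceil n/2\rceil$ and a continuous odd function $g$, define
$$C_j[g](x)=\operatorname{med}\bigl(f_{(j)}(x),\,g(x),\,f_{(n+1-j)}(x)\bigr),$$
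where med is the median of three numbers. This function is continuous. It is also odd, because replacing $x$ by $-x$ negates the three arguments and exchanges the outer two.

### 2.2 A random odd order statistic

**Lemma 2.1.** *Let $0\le\ell<n/2$ be an integer. There is a finitely supported distribution on continuous odd functions $g:S^d\to\mathbb R$ with the following property. For every $x$, the value $g(x)$ is distributed as $f_{(R)}(x)$, where $R$ is uniform on $\{\ell+1,\dots,n-\ell\}$.*

*Proof.* Put $m=\lceil n/2\rceil$. Let $J$ take values in $\{\ell+1,\dots,m\}$, with
$$\Pr[J\le s]=\frac{n}{n-2\ell}\Bigl(1-\frac{\ell}{s}\Bigr)\qquad\text{for integers }\ell<s\le n/2. \tag{1}$$
The right side is nondecreasing in $s$ and equals $1$ at $s=n/2$. So (1) defines a distribution, with any remaining mass placed at $m$ when $n$ is odd. Independently of $J$, choose $f\in\mathcal F$ uniformly at random. Set $g=C_J[f]$.

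Fix $x$, and rank the members of $\mathcal F$ by their values at $x$, breaking ties by index. The rank $r$ of $f$ is uniform on $[n]$ and independent of $J$. Since $j\mapsto f_{(j)}(x)$ is nondecreasing,
$$g(x)=f_{(R)}(x),\qquad\text{where } R=\operatorname{med}(J,\,r,\,n+1-J).$$
In particular, $\ell+1\le R\le n-\ell$.

Let $\ell<s\le n/2$. We have $n+1-J\ge n+1-m>s$. Thus $R\le s$ holds exactly when $J\le s$ and $r\le s$. By (1),
$$\Pr[R\le s]=\frac{n(s-\ell)}{s(n-2\ell)}\cdot\frac sn=\frac{s-\ell}{n-2\ell}.$$
Each rank in $(\ell,n/2]$ therefore has probability $1/(n-2\ell)$. Replacing $r$ by $n+1-r$ replaces $R$ by $n+1-R$, so the mirror ranks have the same probability. If $n$ is odd, the middle rank receives the remaining mass, which is again $1/(n-2\ell)$. ∎

### 2.3 The counting theorem

Let $\mathcal F_1,\dots,\mathcal F_d$ be families of continuous odd functions on $S^d$, with $|\mathcal F_i|=n_i$. Call them *generic* if at most $d$ of their members vanish at any one point.

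Call $x\in S^d$ *$\ell$-deep* if, for every $i$, some member of $\mathcal F_i$ vanishes at $x$, at least $\ell_i$ members are positive, and at least $\ell_i$ are negative. The set of $\ell$-deep points is closed under $x\mapsto -x$.

**Theorem 2.2.** *For generic families and integers $0\le\ell_i<n_i/2$, there are at least $\prod_i(n_i-2\ell_i)$ antipodal pairs of $\ell$-deep points.*

*Proof.* Let $Z$ contain one point from each such pair. We may assume that $Z$ is finite. Draw $g_1,\dots,g_d$ independently by Lemma 2.1, using $\mathcal F_i$ and $\ell_i$ for $g_i$. Put $G=(g_1,\dots,g_d)$.

First, every zero $x$ of every possible outcome $G$ is $\ell$-deep. Indeed, for each $i$, some member of $\mathcal F_i$ vanishes at $x$ and has rank in $\{\ell_i+1,\dots,n_i-\ell_i\}$. There are $d$ families, so by genericity this is the only vanishing member of $\mathcal F_i$. All members of lower rank are then negative, and all members of higher rank are positive. By Borsuk–Ulam and oddness, $G$ always vanishes at some point of $Z$.

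Second, fix $x\in Z$. Exactly one member of each $\mathcal F_i$ vanishes at $x$, and its rank lies in the window. Lemma 2.1 and independence give
$$\Pr[G(x)=0]=\prod_i\frac1{n_i-2\ell_i}.$$
The union bound now yields $1\le |Z|\prod_i(n_i-2\ell_i)^{-1}$. ∎

For points in general position, take $\mathcal F_i=\{x\mapsto\langle x,(1,p)\rangle:p\in P_i\}$. These families are generic, and antipodal pairs of $\ell$-deep points are exactly the $\ell$-deep rainbow hyperplanes. This proves the lower bound in Theorem 1.3.

## 3 The Randomized Algorithm

In this section we prove Theorem 1.4 and the inequalities in Corollary 1.6. For the algorithms, here and in Section 4, we fix
$$\ell_i=\Bigl\lfloor\frac{(1-\varepsilon)n_i}{2}\Bigr\rfloor .$$
Then $\ell_i<n_i/2$, and
$$n_i-2\ell_i\ge\varepsilon n_i,\qquad n_i-1-\ell_i<\frac{(1+\varepsilon)n_i}{2}. \tag{2}$$
If $N=d$, any hyperplane through all the points is a solution. So we assume $N>d$.

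### 3.1 Removing degeneracies

Scale the coordinates to integers and number the points $p_1,\dots,p_N$. A *tuple* $\tau$ consists of one index from each $P_i$.

**Lemma 3.1.** *In polynomial time one can compute rational vectors $v_1,\dots,v_N\in\mathbb R^{d+1}$, any $d+1$ of which are linearly independent. One can also compute in polynomial time, for any given tuple $\tau$, a hyperplane $H_\tau\subset\mathbb R^d$ with the following property.*

*Let $\mathcal F_i=\{\langle v_k,\cdot\rangle:p_k\in P_i\}$. Call $\tau$ **good** if the unit vectors orthogonal to $\{v_k:k\in\tau\}$ are $\ell$-deep for these families. If $\tau$ is good, then $H_\tau$ is an $\varepsilon$-cut of the original input.*

*Proof.* Put
$$v_k(\eta)=(1,p_k)+\eta\,(1,k,\dots,k^d).$$
The determinant of any $d+1$ of these vectors with distinct indices is an integer polynomial in $\eta$. It is nonzero, because its leading coefficient is a Vandermonde determinant. Expanding the determinant gives a common bound $A=2^{\mathrm{poly}(L)}$ on the coefficients of all these polynomials.

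At $\eta_0=1/(3A)$, each such polynomial has the sign of its lowest-order nonzero coefficient, since $A\eta_0/(1-\eta_0)<1$. Set $v_k=v_k(\eta_0)$. Any $d+1$ of these vectors are independent.

For a tuple $\tau$, let $h_\tau(\eta)$ be the vector of signed $d\times d$ minors for which
$$\langle h_\tau(\eta),w\rangle=\det\bigl((v_k(\eta))_{k\in\tau},\,w\bigr).$$
This is a nonzero vector polynomial of degree at most $d$, computable by interpolation. Let $h_\tau$ be its lowest-order nonzero coefficient, and define
$$H_\tau=\{p:\langle h_\tau,(1,p)\rangle=0\}.$$
For $k\in\tau$, the polynomial $\langle h_\tau(\eta),v_k(\eta)\rangle$ vanishes identically, so $p_k\in H_\tau$. Since $h_\tau\ne0$, the set $H_\tau$ is a hyperplane.

If $p_k\notin H_\tau$, then $\langle h_\tau,(1,p_k)\rangle$ is the lowest-order nonzero coefficient of $\langle h_\tau(\eta),v_k(\eta)\rangle$. It therefore has the same sign as $\langle h_\tau(\eta_0),v_k\rangle$. When $\tau$ is good, each strict sign occurs for at most $n_i-1-\ell_i$ members of $\mathcal F_i$. By (2), $H_\tau$ is an $\varepsilon$-cut. ∎

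### 3.2 The sampling algorithm

**Algorithm 1: Random rainbow hyperplanes**

1. Choose one point uniformly from each $P_i$, independently, obtaining a tuple $\tau$.
2. Compute $H_\tau$, and count the points of each set on its two open sides.
3. If $H_\tau$ is an $\varepsilon$-cut, return it. Otherwise go to Step 1.

*Proof of Theorem 1.4.* Every output is verified in Step 3. The families in Lemma 3.1 are generic, and their antipodal pairs of $\ell$-deep points correspond bijectively to good tuples. By Theorem 2.2 and (2), a trial succeeds with probability at least
$$\prod_i\frac{n_i-2\ell_i}{n_i}\ \ge\ \varepsilon^d .$$
The expected number of trials is thus at most $\varepsilon^{-d}$. Each trial takes polynomial expected time and polynomial space. ∎

**Remark 3.2 (Polynomial cuts).** Let $k=\binom{m+D}{m}-1$. Given $k$ sets in $\mathbb R^m$, map each point to the vector of its nonconstant monomials of degree at most $D$, and run Algorithm 1 in $\mathbb R^k$. After at most $\varepsilon^{-k}$ trials in expectation, we obtain a nonzero polynomial of degree at most $D$ that takes each strict sign on at most a $(1+\varepsilon)/2$ fraction of every set.

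### 3.3 Measures and consensus halving

*Proof of the inequalities in Corollary 1.6.* For part 1, draw independent sequences $p_{i,1},p_{i,2},\dots$ from the measures $\mu_i$. Since hyperplanes have measure zero, these points are almost surely in general position. Let $H$ be the hyperplane through $p_{1,1},\dots,p_{d,1}$.

Let $E_n$ be the event that $H$ is $\ell$-deep for the first $n$ points of each sequence, where now $\ell_i=\lfloor(1-\varepsilon_i)n/2\rfloor$. By exchangeability, $\Pr[E_n]$ is the expected fraction of the $n^d$ rainbow hyperplanes that are $\ell$-deep. Theorem 1.3 gives $\Pr[E_n]\ge\prod_i\varepsilon_i$ for every $n$. Hence, with probability at least $\prod_i\varepsilon_i$, infinitely many $E_n$ occur.

Conditionally on $H$, the strong law of large numbers applies to the remaining points. Almost surely on this event, both $\mu_i(H^+)$ and $\mu_i(H^-)$ are at least $(1-\varepsilon_i)/2$. They sum to $1$, which proves part 1.

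For part 2, push the measures forward by $t\mapsto(t,t^2,\dots,t^d)$. A hyperplane meets this curve in at most $d$ points, so part 1 applies. The cuts $c_i$ are almost surely distinct. The hyperplane through their images corresponds to the polynomial $\prod_i(t-c_i)$, whose sign alternates between consecutive pieces. ∎

## 4 The Deterministic Algorithm

In this section we prove Theorem 1.5. Let $V_i$ be the list of vectors that Lemma 3.1 assigns to $P_i$.

For a list $Q$ of vectors, let $\nu_Q(x)$ be the fraction of its entries $v$ with $\langle v,x\rangle<0$. For systems of $d$ lists, define
$$\operatorname{dist}(\mathbf Q,\mathbf Q')=\max_{x}\sum_{i=1}^d\bigl|\nu_{Q_i}(x)-\nu_{Q'_i}(x)\bigr|.$$
This satisfies the triangle inequality. The same $x$ appears in all $d$ terms, which is what makes small samples possible.

We use the Sauer–Shelah bound for homogeneous open halfspaces in $\mathbb R^{d+1}$, which have VC dimension $d+1$: *on a list of $M\ge d+1$ vectors, they induce at most $(eM/(d+1))^{d+1}$ membership patterns.*

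### 4.1 Sampling all the sets jointly

**Lemma 4.1 (Halving).** *Let $u\ge5$ be an integer and $t=u^4$. Given lists $A_1,\dots,A_d$ of $2t$ vectors each, one can compute sublists $B_i$ of $t$ vectors each with $\operatorname{dist}(\mathbf A,\mathbf B)\le d/u$. The time is $t^{O(d)}$ times a polynomial in the bit length.*

*Proof.* Split $A_i$ into pairs $(a_{ij},b_{ij})$, $j\in[t]$. Given signs $\xi_{ij}\in\{\pm1\}$, keep $a_{ij}$ if $\xi_{ij}=1$, and keep $b_{ij}$ otherwise. Write $\chi_x(v)=\mathbf 1[\langle v,x\rangle<0]$. Then
$$\nu_{B_i}(x)-\nu_{A_i}(x)=\frac1{2t}\sum_j\xi_{ij}\bigl(\chi_x(a_{ij})-\chi_x(b_{ij})\bigr).$$
Let $\mathcal C\subseteq\{-1,0,1\}^{dt}$ consist of the vectors with coordinates $s_i(\chi_x(a_{ij})-\chi_x(b_{ij}))$, over all $x$ and all $s\in\{\pm1\}^d$. Then
$$\operatorname{dist}(\mathbf A,\mathbf B)=\frac1{2t}\max_{c\in\mathcal C}\langle c,\xi\rangle,
\qquad
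|\mathcal C|\le2^d(2et)^{d+1}\le(4et)^{2d}.$$

We can list $\mathcal C$ in the stated time. Add the $2dt$ vectors one at a time, and extend each realizable pattern in both possible ways. Test each extension by linear programming, with constraints $\langle v,x\rangle\le-1$ or $\langle v,x\rangle\ge0$. The number of patterns never exceeds its final value.

Now number the coordinates $1,\dots,dt$, and choose the signs in this order using
$$\Phi_r=\sum_{c\in\mathcal C}\ \prod_{q\le r}\Bigl(1+\frac{c_q\xi_q}{u}\Bigr).$$
The two choices of $\xi_{r+1}$ give values of $\Phi_{r+1}$ whose average is $\Phi_r$. Taking the smaller one at each step ensures $\Phi_{dt}\le\Phi_0=|\mathcal C|$.

Every product is positive, so every product in $\Phi_{dt}$ is at most $|\mathcal C|$. Since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, each $c\in\mathcal C$ satisfies
$$\langle c,\xi\rangle\le\frac{dt}{u}+u\ln|\mathcal C|\le du^3+2du\ln(4eu^4)\le2du^3 .$$
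The last step uses $2\ln(4eu^4)\le u^2$ for $u\ge5$. Dividing by $2t=2u^4$ proves the lemma. ∎

Put $k=\lceil\log_2N\rceil$. Let $u$ be the least odd integer with $u\ge4k(k+1)/\varepsilon$, and let $t=u^4$. Then $u\ge5$, the number $t$ is odd, and $t=(\log N/\varepsilon)^{O(1)}$.

**Lemma 4.2 (Joint samples).** *In time $t^{O(d)}\mathrm{poly}(L)$, one can compute lists $Q_i$ of $t$ vectors from $V_i$, with repetitions allowed, such that*
$$\operatorname{dist}(\mathbf V,\mathbf Q)\le\frac{\varepsilon d}{4k}.$$

*Proof.* Let $M=2^kt$. Repeat each entry of $V_i$ either $\lfloor M/n_i\rfloor$ or $\lceil M/n_i\rceil$ times, to obtain a list of length $M$. This changes $\nu_{V_i}$ by at most $n_i/M\le1/u$ at every point.

Next perform $k$ rounds. In each round, divide the current lists into blocks of length $2t$. For each $s$, apply Lemma 4.1 to the $s$th blocks of the $d$ lists together, and concatenate the results.

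The function $\nu$ of a list is the average of the functions $\nu$ of its blocks. So one round moves the system by distance at most $d/u$. The total distance is at most $(k+1)d/u\le\varepsilon d/(4k)$. There are fewer than $2^k\le2N$ calls to Lemma 4.1. ∎

### 4.2 The search algorithm

**Algorithm 2: Search with few exceptional sets**

1. Compute the vectors of Lemma 3.1 and the lists $Q_i$ of Lemma 4.2.
2. For every $B\subseteq[d]$ with $|B|\le d/k$, enumerate the tuples $\tau$ that use an entry of $V_i$ for $i\in B$ and an entry of $Q_i$ for $i\notin B$.
3. Return the first $H_\tau$ that is an $\varepsilon$-cut.

**Lemma 4.3.** *Step 2 enumerates a good tuple.*

*Proof.* Let $m_i(x)$ be the median of the values $\langle v,x\rangle$ over $v\in Q_i$. Since $t$ is odd, $m_i$ is continuous and odd, and its value is attained by an entry of $Q_i$. Using the order statistics $f^i_{(j)}$ of the full family $\mathcal F_i$, define
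$$g_i=\operatorname{med}\bigl(f^i_{(\ell_i+1)},\ m_i,\ f^i_{(n_i-\ell_i)}\bigr).$$
These functions are continuous and odd by Section 2.1. By Borsuk–Ulam they have a common zero $x$.

Each $g_i(x)$ is an order statistic of $\mathcal F_i$ with rank between $\ell_i+1$ and $n_i-\ell_i$. As in the proof of Theorem 2.2, $x$ is $\ell$-deep, and exactly one entry of each $V_i$ is orthogonal to $x$. These entries form a good tuple $\tau$.

Let $B=\{i:m_i(x)\ne0\}$. For $i\notin B$, the $i$th entry of $\tau$ belongs to $Q_i$. It remains to bound $|B|$.

Suppose that $m_i(x)<0$. Since $g_i(x)=0$, we must have $f^i_{(\ell_i+1)}(x)=0$. Therefore
$$\nu_{V_i}(x)\le\frac{\ell_i}{n_i}\le\frac{1-\varepsilon}{2},
\qquad\text{whereas}\qquad
\nu_{Q_i}(x)>\frac12 .$$
Each such $i$ contributes more than $\varepsilon/2$ to the sum defining $\operatorname{dist}(\mathbf V,\mathbf Q)$ at $x$. By Lemma 4.2, there are at most $d/(2k)$ of them. The same argument at $-x$ bounds the number of $i$ with $m_i(x)>0$. Hence $|B|\le d/k$. ∎

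*Proof of Theorem 1.5.* Lemmas 3.1 and 4.3 show that Algorithm 2 returns an $\varepsilon$-cut. There are at most $2^d$ choices of $B$. Each gives at most $N^{d/k}t^d\le2^dt^d$ tuples, and each tuple is tested in polynomial time. Together with Lemma 4.2, the total time is
$$t^{O(d)}\,\mathrm{poly}(L)=(\log N/\varepsilon)^{O(d)}\,\mathrm{poly}(L). \qquad ∎$$

## 5 Sharpness

In this section we show that the counting and probability bounds cannot be improved.

**Proposition 5.1.** *Equality is attained in Theorem 1.3 for all admissible $(n_i)$ and $(\ell_i)$, and in both parts of Corollary 1.6 for all $(\varepsilon_i)$.*

*Proof.* Choose disjoint intervals $I_1,\dots,I_d\subset[0,1]$. Let $P_i$ consist of $n_i$ distinct points $(t,\dots,t^d)$ with $t\in I_i$. These points are in general position.

The rainbow hyperplane with parameters $c_i\in I_i$ corresponds to the polynomial $\prod_i(t-c_i)$. On $I_i$, this polynomial changes sign only at $c_i$. If $c_i$ has rank $r_i$ among the parameters of $P_i$, the two open sides contain $r_i-1$ and $n_i-r_i$ points of $P_i$. The hyperplane is therefore $\ell$-deep exactly when $\ell_i<r_i\le n_i-\ell_i$ for every $i$. This gives exactly $\prod_i(n_i-2\ell_i)$ hyperplanes.

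For the corollary, take $\mu_i$ uniform on $I_i$, or its image on the curve. The $d$ imbalances $|\mu_i(H^+)-\mu_i(H^-)|$ are then independent and uniform on $[0,1]$. ∎

**Remark 5.2 (What is and is not optimal).** On the input of Proposition 5.1, the success probability of one trial tends to $\varepsilon^d$ as all $n_i\to\infty$. So our analysis of Algorithm 1 is tight. This is not a lower bound for other algorithms.

However, an $\varepsilon$-cut with $\varepsilon<1/\max_i n_i$ is an exact ham-sandwich cut. An algorithm with running time $\varepsilon^{-cd}\mathrm{poly}(L)$, for a constant $c<1$, would thus solve the exact problem with $n$ points per set in time $n^{cd+O(1)}$ for fixed $d$, up to a polynomial factor in the coordinate length. The exponent in [LMS94] is $d-O(1)$, and we do not improve it.
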